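\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The strong contribution to the singlet anomaly sum rule and the on-shell $P^0\to\gamma\gamma$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the $\eta\to\gamma\gamma$ and $\eta'\to\gamma\gamma$ amplitudes in QCD, on the meson mass shell and with no expansion in quark masses or $1/N_c$. The singlet anomaly sum rule contains a gluonic term which has so far been treated as unknown. Using analyticity, leading-power factorization and the renormalization group, we calculate this term to all orders in $\alpha_s$. It depends neither on quark masses nor on photon virtualities, and it vanishes when the singlet current is normalized at infinite scale. The direct effect of the $U_A(1)$ anomaly on the decays then becomes an integral over heavier pseudoscalar states. We obtain its high-energy part at next-to-leading order and derive a unitarity bound for it. Measured widths and lattice decay constants show that $\eta$ and $\eta'$ carry $(85\pm4)\%$ of the singlet sum rule. For a scale-independent definition of the flavor-basis mixing angle we find $\phi_P=39.6^\circ\pm1.1^\circ-9.4^\circ\,r_8$, where $r_8$ is the share of the heavier states in the octet sum rule. This value needs no assumption on the gluonic coupling to photons.
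\end{abstract}

\maketitle

\section{Introduction.}

Two-photon decays are one of the oldest sources of information on $\eta$--$\eta'$ mixing. For the pion, the photon anomaly fixes the product of the decay constant and the decay amplitude. For the isoscalar mesons the same argument meets an obstacle, because the singlet axial current has a gluon anomaly as well,
\begin{equation}
\partial^\mu A^0_\mu=\frac{1}{\sqrt6}\Big[\sum_q 2m_q\,\bar q i\gamma_5q+\frac{3\alpha_s}{4\pi}G\tilde G+\frac{\alpha}{2\pi}N_c\sum_qe_q^2\,F\tilde F\Big].
\label{anom}
\end{equation}
One has to know what the second term contributes between the vacuum and two photons.

Napsuciale and Rodriguez \cite{NR} studied this question in a linear sigma model, at tree level and at vanishing meson momentum. They concluded that the gluon anomaly acts only through the mixing, and recovered the amplitudes of Feldmann, Kroll and Stech \cite{FKS}. The data then gave $\phi_P\in[38.4^\circ,41.0^\circ]$. The extrapolation to the meson masses was left open.

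In QCD there is also a direct contribution, and each general treatment represents it by an undetermined quantity. In the formulas of Shore and Veneziano it is a proper vertex joining $G\tilde G$ to two photons \cite{SV}. In large-$N_c$ chiral perturbation theory it is a low-energy constant, usually called $\Lambda_3$ \cite{KL}. Its scale dependence is known but its value is not, and analyses through next-to-next-to-leading order take such couplings from the two-photon data or neglect them \cite{EMS,NNLO}.

The treatment closest to ours is the dispersive one. The isovector and octet channels obey exact sum rules \cite{DZ,KOT}. Khlebtsov, Klopot, Oganesian and Teryaev extended them to the singlet \cite{KKOT1,KKOT2}. In the notation introduced below, their result is
\begin{equation}
\int_0^\infty ds\,\rho^0(s)=c_0+B,\qquad
B=N(0)-\frac1\pi\int_0^\infty\frac{ds}{s}\,{\rm Im}\,N(s).
\label{known}
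\end{equation}
Here $c_0$ is the coefficient of the photon anomaly and $N(q^2)$ is the two-photon form factor of the gluon term in Eq.~(\ref{anom}). The value $N(0)$ is the QCD part of the axion--photon coupling, which has recently been computed on the lattice \cite{axion}. The integral in $B$ runs through the nonperturbative region, and in \cite{KKOT1} it was estimated from the measured widths.

In this work we calculate $B$ in closed form, which removes the unknown from Eq.~(\ref{known}). We use the result to obtain the on-shell QCD form of the amplitudes of \cite{NR}, with the corrections written as integrals over physical states.

Section II states our assumptions and gives an exact definition of $\phi_P$. Section III contains the sum rule, the decay amplitudes and the comparison with data. Our conclusions are in section IV.

\section{Axial currents and the mixing of isoscalar pseudoscalars in QCD.}

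\subsection{The framework.}

We work in three-flavor QCD with $m_u=m_d>0$, to first order in $\alpha$, and neglect the widths of $\eta$ and $\eta'$. The currents are $A^a_\mu=\bar q\gamma_\mu\gamma_5\frac{\lambda^a}{2}q$, with $\lambda^0=\sqrt{2/3}\,{\bf 1}$. With ${\cal Q}$ the quark charge matrix, the anomaly coefficients are
\begin{equation}
c_a=\frac{N_c}{4\pi^2}\,{\rm tr}(\lambda^a{\cal Q}^2),\qquad
c_8=\frac{1}{4\sqrt3\,\pi^2},\qquad c_0=2\sqrt2\,c_8 .
\end{equation}

The octet current is scale independent. For the singlet we use the standard $\overline{\rm MS}$ definition, in which the anomaly equation keeps its one-loop form. It obeys $dA^0_\mu/d\ln\mu^2=\gamma A^0_\mu$. Writing $a_s=\alpha_s/\pi$, one has \cite{Larin}
\begin{equation}
\gamma=-\frac32a_s^2-\frac{57}{8}a_s^3+\dots,\qquad
\beta\equiv\frac{da_s}{d\ln\mu^2}=-\frac94a_s^2-4a_s^3+\dots
\label{gamma}
\end{equation}
The ratio $\gamma/\beta$ is regular at $a_s=0$. The current therefore has a finite limit $\hat A^0_\mu$ for $\mu\to\infty$:
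\begin{equation}
A^0_\nu(\mu)=Z(\mu)\hat A^0_\nu,\qquad
Z(\mu)=\exp\int_0^{a_s(\mu)}\!dx\,\frac{\gamma(x)}{\beta(x)}
=1+\frac23a_s+\frac{131}{108}a_s^2+\dots
\label{Z}
\end{equation}
A hat will always refer to this current.

Two real photons cannot have total spin one, so that
\begin{equation}
\langle0|A^a_\mu|\gamma(k_1,e_1)\gamma(k_2,e_2)\rangle
=4\pi\alpha\,iq_\mu W^a(q^2)\,\varepsilon(e_1,k_1,e_2,k_2),\qquad q=k_1+k_2 .
\end{equation}
We fix the sign by requiring that free massless quarks give $W^a=-c_a/q^2$. A pseudoscalar meson $P$ contributes the pole $f^a_Pg_P/(m_P^2-q^2)$, where
\begin{equation}
\langle0|A^a_\mu|P\rangle=if^a_Pq_\mu,\qquad
M(P\to\gamma\gamma)=4\pi\alpha\,g_P,\qquad
\Gamma(P\to\gamma\gamma)=\frac{\pi\alpha^2}{4}m_P^3g_P^2 .
\label{defs}
\end{equation}
Being a residue, $g_P$ is the physical on-shell coupling.

We assume two standard properties of QCD. The first is the dispersion relation on which Eq.~(\ref{known}) already rests,
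\begin{equation}
W^a(-Q^2)=\int_0^\infty ds\,\frac{\rho^a(s)}{s+Q^2},\qquad
\rho^a(s)=\sum_{P=\eta,\eta'}f^a_Pg_P\,\delta(s-m_P^2)+\rho^a_c(s).
\label{disp}
\end{equation}
The term $\rho^a_c$ contains all other hadronic states with $I=0$ and $J^{PC}=0^{-+}$.

The second is leading-power factorization \cite{LS,Collins}. This means that the regions found by all-order power counting govern the limit $Q^2\to\infty$, with nonperturbative effects confined to their collinear and soft factors. Below, ``exact'' means exact given these two properties.

\subsection{Flavor decay constants and the mixing angle.}

We collect the decay constants into vectors whose components refer to $\eta$ and $\eta'$. In full generality \cite{Leutwyler}
\begin{equation}
\vec f^{\,8}=f_8(\cos\theta_8,\ \sin\theta_8),\qquad
\vec f^{\,0}=\hat f_0(-\sin\theta_0,\ \cos\theta_0),
\end{equation}
where $\vec f^{\,0}$ belongs to $\hat A^0_\mu$. The four parameters are scale independent, and we choose phases so that $\cos(\theta_8-\theta_0)>0$.

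The non-strange and strange currents depend on the normalization of the singlet. If we build them from $z\hat A^0_\mu$ with $z>0$, their decay constants are
\begin{equation}
\vec f^{\,\rm ns}=\frac{\vec f^{\,8}+\sqrt2\,z\vec f^{\,0}}{\sqrt3},\qquad
\vec f^{\,\rm s}=\frac{-\sqrt2\,\vec f^{\,8}+z\vec f^{\,0}}{\sqrt3}.
\label{flavor}
\end{equation}
These vectors are orthogonal when
\begin{equation}
\sqrt2\,\hat f_0^2z^2-f_8\hat f_0\sin(\theta_8-\theta_0)\,z-\sqrt2\,f_8^2=0 .
\label{zeq}
\end{equation}
The product of the roots is negative, so exactly one root is positive. From now on $z$ denotes this root. The determinant of the pair (\ref{flavor}) is $zf_8\hat f_0\cos(\theta_8-\theta_0)>0$. Hence there are unique $f_{\rm ns},f_{\rm s}>0$ and a unique angle $\phi_P$ with
\begin{equation}
\begin{pmatrix}f^{\rm ns}_\eta&f^{\rm s}_\eta\\ f^{\rm ns}_{\eta'}&f^{\rm s}_{\eta'}\end{pmatrix}
=\begin{pmatrix}\cos\phi_P&-\sin\phi_P\\ \sin\phi_P&\cos\phi_P\end{pmatrix}
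\begin{pmatrix}f_{\rm ns}&0\\0&f_{\rm s}\end{pmatrix}.
\label{oneangle}
\end{equation}

Inverting Eq.~(\ref{flavor}) gives
\[
\phi_P-\theta_8=\arctan(\sqrt2f_{\rm s}/f_{\rm ns}),\qquad
\phi_P-\theta_0=\arctan(\sqrt2f_{\rm ns}/f_{\rm s}).
\]
The product of the two tangents is 2. For acute angles, $\tan u\tan v=2$ is equivalent to $3\cos(u+v)=-\cos(u-v)$. Therefore
\begin{equation}
\phi_P=\frac{\theta_8+\theta_0}{2}+\frac12\arccos\Big[-\frac13\cos(\theta_8-\theta_0)\Big].
\label{phi}
\end{equation}

Equation (\ref{oneangle}) and the two arctangent relations were introduced in \cite{FKS} as approximations based on the OZI rule, and Eq.~(\ref{oneangle}) was obtained at tree level in \cite{NR}. It is known that they cannot hold at every scale \cite{KL,RQCD}. We use this scale dependence to turn Eq.~(\ref{oneangle}) into a normalization condition, so that $\phi_P$ becomes a scale-independent quantity of QCD.

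\section{Strong contribution to the anomaly sum rule and $P^0\to\gamma\gamma$ decays.}

\subsection{The gluonic term.}

Let $D^a(q^2)$ be the form factor of $\partial^\mu A^a_\mu$ between the vacuum and two photons of fixed virtualities $k_1^2,k_2^2$. For real photons $D^a=-q^2W^a$. Equation (\ref{anom}) reads
\begin{equation}
D^0(q^2)=c_0+D_m(q^2)+N(q^2),
\label{ward}
\end{equation}
where $D_m$ comes from the quark masses. The once-subtracted dispersion relation for $N$, which is the one used in \cite{KKOT1}, identifies $B$ with the limit of $N(-Q^2)$ at large $Q^2$. We find this limit in two steps.

The first step is to show that no long-distance term survives, even for real photons. Each region of a graph at large $Q^2$ consists of a hard subgraph containing the axial vertex, jets collinear to $k_1$ and $k_2$, and a soft subgraph. In a physical gauge the power counting of \cite{LS,Collins} gives two conditions for a region to be of leading power. A single line must join each jet to the hard subgraph, and the lines leaving the soft subgraph must be gluons which end on the jets.

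Suppose that one of the two single lines is a quark or a gluon. After the sum over their attachments, the soft gluons factor into Wilson lines. What remains of that jet is the matrix element of a color triplet or octet field between the vacuum and one photon. It vanishes by global color invariance.

Both lines must therefore be the external photons themselves, and the whole graph is hard. Soft quark exchange and the hadronic components of the photons occur only in power-suppressed regions. In the hard region we may set $m_q=k_i^2=0$. Hence $D_m\to0$ and
\begin{equation}
D^0(-Q^2;\mu)=c_0\,C\big(a_s(\mu),L\big)+\text{power corrections},\qquad L=\ln\frac{Q^2}{\mu^2}.
\label{fact}
\end{equation}
The coefficient $C$ is infrared finite, and the free quark loop gives $C(0,L)=1$.

The second step is to sum the powers of $L$ in $C$. An additive renormalization of the correlator of $A^0_\mu$ with two electromagnetic currents would require a gauge-invariant axial vector of dimension three, quadratic in the photon field. No such operator exists. Thus $D^0(q^2;\mu)=Z(\mu)\hat D^0(q^2)$, with no inhomogeneous term. Evaluating Eq.~(\ref{fact}) at $\mu=Q$ we get
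\begin{equation}
\hat D^0(-Q^2)=c_0\,\frac{C\big(a_s(Q),0\big)}{Z(Q)}+\text{power corrections}.
\label{RG}
\end{equation}
By asymptotic freedom the right-hand side tends to $c_0$. At fixed $\mu$ we then have $D^0\to Z(\mu)c_0$, and Eq.~(\ref{ward}) yields
\begin{equation}
B=c_0\big[Z(\mu)-1\big]
=c_0\Big[\exp\int_0^{a_s(\mu)}\!dx\,\frac{\gamma(x)}{\beta(x)}-1\Big].
\label{B}
\end{equation}
This is our central result. Each of the two terms which define $B$ in Eq.~(\ref{known}) is nonperturbative. Their difference is fixed by the anomalous dimension, for all quark masses and all fixed photon virtualities.

The same argument applies to the octet with $Z=1$ and reproduces its known sum rule. Multiplying Eq.~(\ref{disp}) by $Q^2$ and taking the limit, we obtain
\begin{equation}
\int_0^\infty ds\,\rho^8(s)=c_8,\qquad \int_0^\infty ds\,\hat\rho^0(s)=c_0 .
\label{SR}
\end{equation}
The integrals are defined with the factor $Q^2/(s+Q^2)$ and $Q^2\to\infty$. They equal the ordinary integrals whenever these converge, as they do for the asymptotic density found below. For $\hat A^0_\mu$, then, the gluon anomaly leaves the total strength unchanged and only redistributes it among the pseudoscalar states. This is the sense in which the conclusion of \cite{NR} holds in QCD.

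Equations (\ref{SR}) have a consequence which involves only observables. Let $F_n(k_1^2,k_2^2)$ be the transition form factor of the state $n$, so that $F_n(0,0)=g_n$. The operator product expansion gives
\[
Q^2F_n(-Q^2,-Q^2)\to\frac{8\pi^2}{3}\big(c_8f^8_n+c_0\hat f^0_n\big),
\]
where the singlet constant is again the one at infinite scale \cite{Agaev}. Since $c_8^2+c_0^2=3/(16\pi^4)$, we find
\begin{equation}
\sum_nF_n(0,0)\,\lim_{Q^2\to\infty}Q^2F_n(-Q^2,-Q^2)=\frac{1}{2\pi^2}.
\label{obs}
\end{equation}
The sum stands for the spectral integral over all isoscalar $0^{-+}$ states. A relation of this type for $\eta$ and $\eta'$ alone appears in \cite{EMS}, where the right-hand side contains the unknown $\Lambda_3$.

\subsection{The high-energy part of the sum rule.}

The rate at which the singlet sum rule is saturated follows from $C$. The form factor $N$ starts at order $\alpha_s^2$, where two gluons turn into two photons through a quark box. The logarithm of this graph is well known \cite{AJ}. We need its constant too, and we extract it from the two-gluon form factor of $G\tilde G$.

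We use two results of \cite{AGMRR} (see also \cite{RSN}), in $d=4+\epsilon$ dimensions. The $C_Fn_f$ part of the bare two-loop form factor, divided by the tree amplitude, is $(\alpha_s/4\pi)^2C_Fn_fX_1$, with
\begin{equation}
X_1=e^{\epsilon L}\Big(\frac{12}{\epsilon}-\frac{125}{3}+8\zeta_3+O(\epsilon)\Big).
\end{equation}
The renormalized operator $O_G=\varepsilon_{\mu\nu\rho\sigma}G^{\mu\nu}G^{\rho\sigma}$ contains the counterterm $-\frac{\alpha_s}{4\pi}\frac{24C_F}{\epsilon}\,\partial^\mu(\bar q\gamma_\mu\gamma_5q)$.

The one-loop matrix element of this divergence is the triangle graph. It equals the tree amplitude of $O_G$ times $\frac{\alpha_s}{4\pi}\frac{n_f}{2}$ times
\begin{equation}
2e^{-\gamma_E\epsilon/2}\,\Gamma(1-\epsilon/2)\int_{x+y<1}\!dx\,dy\,\Big(\frac{xyQ^2}{\mu^2}\Big)^{\epsilon/2}
=1+\frac\epsilon2(L-3)+O(\epsilon^2).
\end{equation}
The counterterm therefore adds $X_2=-12/\epsilon-6L+18$, and
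\begin{equation}
X_1+X_2=6L-\frac{71}{3}+8\zeta_3 .
\end{equation}
The multiplicative counterterm of $O_G$ plays no role here, since $O_G$ has no two-photon matrix element below this order.

Self-energies of the on-shell legs vanish, so the $C_Fn_f$ term comes from the box graphs alone. Their color factors are $T_Fn_fC_F$ and $T_Fn_f(C_F-C_A/2)$. The photon amplitude is obtained by dropping $C_A$ and replacing $\alpha_sT_Fn_f$ for the external legs by $\alpha N_c\sum_qe_q^2$. The same replacement turns the gluon term of Eq.~(\ref{anom}) into the photon term. Hence $N=c_0(\alpha_s/4\pi)^2C_Fn_f(X_1+X_2)$, and with $C_Fn_f=4$
\begin{equation}
C=1+a_s^2\Big(\frac32L-\frac{71}{12}+2\zeta_3\Big)+O(a_s^3).
\label{C}
\end{equation}
This passes two checks. No infrared pole is left, as Eq.~(\ref{fact}) requires, and the coefficient of $L$ agrees with Eq.~(\ref{gamma}).

Inserting Eqs.~(\ref{Z}) and (\ref{C}) in Eq.~(\ref{RG}), and subtracting the result from Eq.~(\ref{SR}), we obtain
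\begin{align}
\frac{1}{c_0}\int_0^\infty ds\,\frac{s\,\hat\rho^0(s)}{s+Q^2}&=t(Q^2)+\text{power corrections},\nonumber\\
t(Q^2)&=\frac23a_s(Q)+\Big(\frac{361}{54}-2\zeta_3\Big)a_s^2(Q)+O(a_s^3).
\label{tail}
\end{align}

If one also assumes quark--hadron duality, this expansion can be used on a circle $|Q^2|=s_0$. By Cauchy's theorem $\int_0^{s_0}ds\,\hat\rho^0$ is the average of $\hat D^0$ over the circle. The average of $a_s$ is $a_s(\sqrt{s_0})+O(a_s^3)$. The states above $s_0$ then carry the fraction $t(s_0)$ of the sum rule, and $\hat\rho^0\simeq\frac32c_0a_s^2/s$ at large $s$. The density is of order $\alpha_s^2$, as noted in \cite{KKOT1}, but its integral is of order $\alpha_s$.

\subsection{The decay amplitudes.}

We denote the shares of the states other than $\eta$ and $\eta'$ by
\begin{equation}
r_8=\frac1{c_8}\int ds\,\rho^8_c(s),\qquad r_0=\frac1{c_0}\int ds\,\hat\rho^0_c(s).
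\label{r}
\end{equation}
With $\vec g=(g_\eta,g_{\eta'})$, Eqs.~(\ref{SR}) become
\begin{equation}
\vec f^{\,8}\cdot\vec g=c_8(1-r_8),\qquad \vec f^{\,0}\cdot\vec g=c_0(1-r_0).
\label{two}
\end{equation}
Define $1+\Lambda=z(1-r_0)$, with $z$ from Eq.~(\ref{zeq}). Equation (\ref{flavor}) gives
\[
12\pi^2\vec f^{\,\rm ns}\cdot\vec g=5+4\Lambda-r_8,\qquad
12\pi^2\vec f^{\,\rm s}\cdot\vec g=\sqrt2\,(1+2\Lambda+r_8).
\]
Solving for $\vec g$ with Eq.~(\ref{oneangle}), we arrive at
\begin{align}
M(\eta\to\gamma\gamma)&=\frac{\alpha}{3\pi}\Big[\frac{5+4\Lambda-r_8}{f_{\rm ns}}\cos\phi_P-\frac{\sqrt2\,(1+2\Lambda+r_8)}{f_{\rm s}}\sin\phi_P\Big],\nonumber\\
M(\eta'\to\gamma\gamma)&=\frac{\alpha}{3\pi}\Big[\frac{5+4\Lambda-r_8}{f_{\rm ns}}\sin\phi_P+\frac{\sqrt2\,(1+2\Lambda+r_8)}{f_{\rm s}}\cos\phi_P\Big].
\label{amps}
\end{align}
These amplitudes are exact at the physical meson masses. They reduce to those of \cite{NR,FKS} if and only if $\Lambda=r_8=0$.

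In the chiral limit the constant of the effective theory is defined by $f_0(\mu)g_{\eta'}=c_0[1+\Lambda_3(\mu)]$. Equation (\ref{two}) gives it the spectral representation
\begin{equation}
1+\Lambda_3(\mu)=Z(\mu)\,(1-r_0).
\end{equation}
The proportionality to $Z(\mu)$ was known \cite{KL}. The sum rule supplies the constant which multiplies it.

Unitarity limits $r_8$ and $r_0$. Consider the space of hadronic states with $I=0$, $J^{PC}=0^{-+}$ and mass $\sqrt s$. Both $\partial^\mu A^a_\mu|0\rangle$ and the state produced by two photons have a component in this space. Up to kinematic factors, $\rho^a(s)$ is the scalar product of these components. Their squared norms are the spin-zero spectral function $\rho^{aa}(s)$ of the current and the unpolarized $\gamma\gamma$ cross section $\sigma(s)$ into this space.

The kinematic factors depend only on $s$, so we can read them from a narrow state. Such a state contributes $fg$, $f^2$ and $8\pi^2\Gamma/m=2\pi^3\alpha^2sg^2$ to the three quantities, each times $\delta(s-m^2)$. The Schwarz inequality thus reads $|\rho^a|^2\le\rho^{aa}\sigma/(2\pi^3\alpha^2s)$. Applying it once more to the integral over an interval $I$, with any weight $w>0$, gives
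\begin{equation}
\Big|\int_Ids\,\rho^a_c\Big|^2\le\int_Ids\,w\,\rho^{aa}_c\;\int_Ids\,\frac{\sigma}{2\pi^3\alpha^2\,s\,w}.
\label{bound}
\end{equation}
The $\eta$ and $\eta'$ poles are omitted throughout. By positivity the first factor is at most a two-point function minus these poles, a device we borrow from unitarity bounds on weak form factors \cite{Okubo}. The second factor is measurable.

\subsection{Comparison with data.}

We use the widths $\Gamma_\eta=0.515(18)$ keV and $\Gamma_{\eta'}=4.34(14)$ keV \cite{PDG}, and take both amplitudes positive as usual. Then $g_\eta=0.2736(48)$ GeV$^{-1}$ and $g_{\eta'}=0.3437(55)$ GeV$^{-1}$, or
\begin{equation}
\vec g=g\,(\cos\omega,\sin\omega),\qquad g=0.439(5)\ {\rm GeV}^{-1},\qquad\omega=51.47^\circ .
\end{equation}
The model of \cite{NR} has $f_{\rm ns}=f_\pi\simeq92.1$ MeV and $f_{\rm s}=2f_K-f_\pi\simeq127.7$ MeV. It predicts $g=0.468(4)$ GeV$^{-1}$ for every $\phi_P$. Present data miss this value by more than four standard deviations, so corrections are needed.

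For the decay constants we take the lattice results \cite{RQCD}
\begin{align}
f_8&=115.0(2.8)\ {\rm MeV},& \theta_8&=-25.8(2.3)^\circ,\nonumber\\
f_0(2\ {\rm GeV})&=100.1(3.0)\ {\rm MeV},& \theta_0&=-8.1(1.8)^\circ .
\label{lat}
\end{align}
We add their errors linearly, which covers any correlation among them. For $\alpha_s(2\ {\rm GeV})=0.30$ we have $Z=1.074$ and $\hat f_0=93.2$ MeV. The singlet sum rule, $\hat f_0\,g\sin(\omega-\theta_0)=c_0(1-r_0)$, gives
\begin{equation}
r_0=0.15\pm0.04 .
\label{r0}
\end{equation}
Thus $\eta$ and $\eta'$ carry $(85\pm4)\%$ of the singlet strength.

Equation (\ref{tail}) provides an independent estimate of this number. For $s_0=1.5$, 2 and 3 GeV$^2$ we have $a_s=0.130$, 0.117 and 0.103, so that $t=0.16$, 0.14 and 0.11. Suppose that duality sets in at such a scale and that the two poles dominate below it. Then $r_0\simeq0.14\pm0.06$, where the error is the size of the last term in Eq.~(\ref{tail}). This agrees with Eq.~(\ref{r0}).

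Equivalently, Eqs.~(\ref{two}) and (\ref{lat}) with this $r_0$ and $r_8=0$ give $\Gamma_{\eta'}\simeq4.3(8)$ keV and $\Gamma_\eta\simeq0.65(14)$ keV, with no two-photon input. Setting $r_0=0$ would give $\Gamma_{\eta'}=5.9$ keV. These are only estimates, since the series converges slowly and duality at this scale is an extra hypothesis. We do not use them for the angle.

The octet sum rule, $f_8\,g\cos(\omega-\theta_8)=c_8(1-r_8)$, fixes $\theta_8$, as in \cite{Leutwyler,KOT}. To first order in $r_8$,
\begin{equation}
\theta_8=-21.7^\circ\pm0.7^\circ\pm0.4^\circ-17.3^\circ\,r_8 ,
\end{equation}
with errors from the widths and from $f_8$. The lattice value of $\theta_8$ corresponds to $r_8=0.24(16)$.

We insert this result and the lattice $\theta_0$ in Eq.~(\ref{phi}), where $\partial\phi_P/\partial\theta_8=0.54$ and $\partial\phi_P/\partial\theta_0=0.46$. The widths contribute an error of $0.36^\circ$ and the lattice inputs $1.05^\circ$. In total
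\begin{equation}
\phi_P=39.6^\circ\pm1.1^\circ-9.4^\circ\,r_8 .
\label{result}
\end{equation}
Neither $r_0$ nor $f_0$ enters this value. For $r_8=0$ we also find $z\simeq1.14$ and $\Lambda=-0.03(5)$. The factors $z$ and $1-r_0$ nearly cancel, which explains why amplitudes without a direct gluonic term describe the data once $f_{\rm ns}$ is adjusted.

The last term in Eq.~(\ref{result}) is constrained by Eq.~(\ref{bound}). Take $w=s^2e^{-s/M^2}$. The pseudoscalar correlator of \cite{CK}, with $m_s$ and $a_s$ at the scale $M$, gives
\begin{equation}
\int_0^\infty ds\,w\,\rho^{88}\simeq\frac{m_s^2M^4}{2\pi^2}\big(1+4.82a_s+22.0a_s^2+53.1a_s^3+31.6a_s^4\big).
\end{equation}
Here we have dropped $m_{u,d}$, power corrections, and disconnected terms of order $\alpha_s^2m_s^4$.

For $M^2=2$ GeV$^2$ and $m_s=105$ MeV the integral is $4.4\times10^{-3}$ GeV$^6$. The poles, taken from Eq.~(\ref{lat}), account for $2.2(3)\times10^{-3}$ GeV$^6$. To allow for the errors we take $3\times10^{-3}$ GeV$^6$ as the upper limit for the rest.

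Let $I$ be the range $1.25\le\sqrt s\le4.2$ GeV, and let $\bar\Gamma=\int_Ids\sqrt s\,\sigma/(8\pi^2)$. For narrow states $\bar\Gamma$ is the sum of the two-photon widths. On $I$ we have $s^{-7/2}e^{s/M^2}\le0.46$ GeV$^{-7}$, so the second factor in Eq.~(\ref{bound}) is at most $0.46\ {\rm GeV}^{-7}\times4\bar\Gamma/(\pi\alpha^2)$. The states in $I$ therefore contribute
\begin{equation}
|\delta r_8|\le0.40\sqrt{\bar\Gamma/{\rm keV}},\qquad
|\delta\phi_P|\le3.7^\circ\sqrt{\bar\Gamma/{\rm keV}} .
\end{equation}
For the $\eta(1475)$ alone the last coefficient is $2.4^\circ$, so a width of 0.1 keV would move $\phi_P$ by at most $0.8^\circ$. A numerical bound on the whole of $r_8$ needs the inclusive $0^{-+}$ cross section, which to our knowledge has not been measured. For this reason we keep $r_8$ explicit.

At $r_8=0$, which is also assumed in \cite{NR}, Eq.~(\ref{result}) gives $[38.4^\circ,40.7^\circ]$. This is slightly narrower than the interval found there, and it no longer relies on the model decay constants or on the absence of a direct gluonic coupling. It agrees with the lattice value $39.3(2.0)^\circ$ \cite{ETM}. Smaller errors are quoted in model fits, for example $0.6^\circ$ in a light-front quark model \cite{Xu}, and we do not improve on that nominal precision.

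The advance over earlier general treatments lies in Eqs.~(\ref{B}) and (\ref{tail}). Renormalization group arguments for this correlator go back to \cite{SV} and to \cite{NSV}, where the photon virtuality is large and the axial momentum vanishes. The sum rule requires the opposite limit, with large axial momentum and fixed virtualities. In \cite{KKOT1,KKOT2} the gluonic contribution was instead inferred from data, and was found to be small for real photons and large for a virtual one. Equation (\ref{B}) shows that $B$ is the same in both cases. The variation must therefore belong to the continuum on the left-hand side of Eq.~(\ref{known}).

\section{Conclusions}

Given the usual dispersion relation and leading-power factorization, the gluonic term in the singlet anomaly sum rule equals $c_0[Z(\mu)-1]$ for all quark masses and photon virtualities. The singlet channel thus obeys a sum rule with no free parameter, like the isovector and octet channels. This leads to the on-shell amplitudes (\ref{amps}), to a spectral representation of $\Lambda_3$, and to the relation (\ref{obs}) among transition form factors.

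Besides mixing $\eta$ and $\eta'$, the $U_A(1)$ anomaly moves part of the two-photon strength to high masses. We have calculated the asymptotic size of this part at next-to-leading order. It is consistent with the $(15\pm4)\%$ which the data and the lattice decay constants assign to the heavier states.

For the mixing angle we obtain $\phi_P=39.6^\circ\pm1.1^\circ-9.4^\circ\,r_8$. We have not calculated the octet remainder $r_8$, but unitarity limits it in terms of a measurable two-photon cross section.

\end{document}
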